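\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\jj}{\mathbf j}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Versal families of relative equilibria near zero momentum\\ for compact symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

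\begin{abstract}
We study the relative equilibria near a zero-momentum equilibrium of a Hamiltonian system with a free action of a compact Lie group $G$. For $G=\SO(3)$, Montaldi showed that three linear terms give a versal deformation of the set of relative equilibria. For every $G$ we obtain a smooth normal form that respects both energy and momentum. We also show that, for a generic Hamiltonian, the $\dim G$ linear terms give a topologically versal deformation of the bifurcation diagram, Morse indices included. Among semisimple groups, the linear terms are differentiably versal only in rank one. Polynomial families are $C^k$-versal for every finite $k$, but a finite-dimensional $C^\infty$-versal family need not exist.
\end{abstract}

\section*{Introduction}

The relative equilibria of a Hamiltonian system with compact symmetry group $G$ are the critical points of its reduced Hamiltonians. At a non-regular momentum value the reduced spaces change dimension, and the set of relative equilibria can become singular. The case of a regular velocity is described in \cite{Pa95,Mo97}, and Patrick and Roberts \cite{PR00} describe the set near any relative equilibrium satisfying a transversality condition. For semisimple $G$ that condition fails at every equilibrium with zero momentum, although such equilibria are common in mechanics.

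For $G=\SO(3)$ these equilibria were studied in \cite{MR99}, and their perturbations by Montaldi \cite{Mo14}. His main theorem assumes that the quadratic part of the Hamiltonian, as a function of the angular momentum, has distinct eigenvalues. It says that the set of relative equilibria of any small perturbation is diffeomorphic to that of the quadratic part plus a linear function, which is the Hamiltonian of a rigid body with rotors. The diffeomorphism keeps track of neither energy nor momentum. The theorem extends to generic points of a wall of the Weyl chamber, and the question at more singular momentum values is left as an open problem \cite[Remark 1.3]{Mo14}. As far as I know it has remained open.

We treat all compact groups, and so all momentum values. Theorem~\ref{thm:normal} gives a smooth normal form for the Hamiltonian itself, under changes of coordinates preserving every coadjoint orbit. Its coefficients depend on the Casimirs. For $\SO(3)$ its hypothesis is exactly Montaldi's, and it recovers the energy and momentum that his equivalence loses. Theorem~\ref{thm:top} shows that $\dim G$ constant parameters generically suffice to describe all nearby bifurcation diagrams up to homeomorphism. Theorem~\ref{thm:diff} determines how far the original differentiable statement extends.

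Several ideas come from elsewhere. Normal forms with coefficients depending on a conserved quantity go back to Duistermaat's work on resonances \cite{Du84}; see \cite{HH17} for the $1{:}1$ resonance, where the reduced spaces are spheres. Regarding a bifurcation problem as a path in an unfolding space is due to Golubitsky and Schaeffer \cite{GS85}. The stratification arguments follow the theory of Thom, Mather and Looijenga \cite{GWPL}, and topologically versal deformations of general germs were constructed by Varchenko \cite{Va75}.

Section~\ref{sec:red} reduces the problem to the Lie algebra and Section~\ref{sec:family} states the theorems. Section~\ref{sec:stab} concerns the number and stability of the relative equilibria. Section~\ref{sec:ex} gives an example showing that cubic terms affect the bifurcations, even for $\SO(3)$. The theorems are proved in Section~\ref{sec:sing}.

\section{Reduction to the Lie algebra}\label{sec:red}

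Let $G$ be compact, connected and non-abelian, of dimension $n$ and rank $\ell$. Identify $\g^*$ with $\g$ by an invariant inner product. Suppose that $G$ acts freely on a symplectic manifold with an equivariant momentum map. Let $H_u$ be a smooth family of invariant Hamiltonians such that $H_0$ has a non-degenerate relative equilibrium with zero momentum.

We recall the reduction of \cite{Mo97,Mo14}. Locally the orbit space is $\g\times\mathcal S$, with $\mathcal S$ symplectic, and the reduced spaces are $\mathcal O_\mu\times\mathcal S$, where $\mathcal O_\mu$ is the adjoint orbit of $\mu$. Non-degeneracy means that $d_s^2H_0$ is invertible. Solving $d_sH_u=0$ for $s$ and substituting gives a smooth germ $h_u(\mu)$. The relative equilibria correspond to the critical points of $h_u$ on the adjoint orbits, that is, to the set
\[
\cR(h_u)=\{\mu\in\g \mid [\mu,\nabla h_u(\mu)]=0\},
\]
and $\nabla h_u(\mu)$ is the velocity. We assume that the original relative equilibrium is an equilibrium, so that after subtracting a constant
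\[
h_0=Q+O(3),\qquad Q(\mu)=\tfrac12\ang{A\mu,\mu},\quad A=A^T .
\]
The \emph{type} of $\mu\in\cR(h)$ consists of the conjugacy class of $G_\mu$ and the index and nullity of the Hessian of $h|_{\mathcal O_\mu}$ at $\mu$.

Let $\jj=(p_1,\dots,p_\ell):\g\to\RR^\ell$ be given by homogeneous generators of the invariant polynomials. It is proper, its fibres are the orbits, and its complex zero set is the nilpotent cone. We write $c$ for a point of its target. Let $X_1,\dots,X_n$ be the vector fields $\mu\mapsto[\eta_i,\mu]$, for a basis $\eta_i$ of $\g$. The ideal
\[
J(h)=\ang{X_1h,\dots,X_nh}
\]
has zero set $\cR(h)$. Finally, put
\[
V=\{(\mu,\xi)\in\g\times\g\mid[\mu,\xi]=0\},\qquad F_h(\mu)=(\mu,\nabla h(\mu)),
\]
so that $\cR(h)=F_h^{-1}(V)$. The complex commuting variety $V_\CC$ is irreducible of dimension $n+\ell$, and is the Zariski closure of $V$ \cite{Ri79}.

\begin{definition}
The form $Q$ is \emph{admissible} if no non-zero nilpotent $\mu\in\g_\CC$ commutes with $A\mu$. Equivalently, the graded algebra $\mathcal Q=\RR[\mu]/(J(Q)+\ang{\jj})$ is finite dimensional.
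\end{definition}

\begin{lemma}\label{lem:adm}
If $Z\subset\g_\CC\times\g_\CC$ is an algebraic cone of dimension at most $n$, then the graph of a generic symmetric $A$ meets $Z$ only at the origin. In particular, generic forms are admissible. For $\so(3)$, admissibility means that $A$ has distinct eigenvalues.
\end{lemma}

\begin{proof}
For $\mu\ne0$ the equation $A\mu=\xi$ imposes $n$ independent conditions on $A$, and the projectivization of $Z$ has dimension at most $n-1$. This proves the first claim. There are finitely many nilpotent orbits, so the commuting pairs with $\mu$ nilpotent form a cone of dimension $n$. For $\so(3)$ the nilpotent elements are the isotropic vectors of $\CC^3$, and a real symmetric matrix has an isotropic eigenvector precisely when it has a repeated eigenvalue.
\end{proof}

\begin{remark}
At a momentum value $\mu_0\neq0$, a symplectic cross-section \cite{GLS96} replaces $G$ by the connected group $G_{\mu_0}$, and subtracting $\mu_0$ makes the momentum zero. Adding a linear Casimir to $h$ changes neither $\cR(h)$ nor the types. Our results therefore apply at every $\mu_0$ when the velocity is central in $\g_{\mu_0}$. This is the situation of the problem raised in \cite{Mo14}.
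\end{remark}

\section{Models for the family of relative equilibria}\label{sec:family}

All statements concern germs at the origin, and deformations have finitely many parameters.

\begin{theorem}\label{thm:normal}
Let $h_0=Q+O(3)$ with $Q$ admissible, and let $e_1,\dots,e_m$ be homogeneous polynomials forming a basis of $\mathcal Q$. For every smooth deformation $h_u$ of $h_0$ there are smooth functions $\varphi_i(c,u)$, and a smooth family of diffeomorphisms $\Phi_u$ mapping each adjoint orbit to itself, such that
\begin{equation}\label{eq:normal}
h_u\circ\Phi_u^{-1}(\mu)=Q(\mu)+\sum_{i=1}^m\varphi_i(\jj(\mu),u)\,e_i(\mu).
\end{equation}
Moreover $\varphi_i(0,0)=0$ whenever $\deg e_i\le2$.
\end{theorem}

For $\SO(3)$, with $Q$ diagonal, $\mathcal Q=\RR[x,y,z]/\ang{xy,yz,zx,x^2+y^2+z^2}$ has basis $1,x,y,z,x^2,y^2$. So on each small sphere $h_u$ is exactly the Hamiltonian of a rigid body with rotors, in suitable coordinates and up to a constant. The coordinates and coefficients vary smoothly as the sphere shrinks to a point.

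We next ask for a model with constant coefficients. Call a family $g_a$ \emph{topologically versal} for $h_0$ if for every smooth deformation $h_u$ there are
\begin{itemize}
\item a continuous map $\varphi$ with $\varphi(0)=0$,
\item homeomorphisms $\phi_u$ of $\jj(\g)$ fixing $0$, and
\item type-preserving homeomorphisms $\Phi_u:\cR(h_u)\to\cR(g_{\varphi(u)})$ with $\jj\circ\Phi_u=\phi_u\circ\jj$,
\end{itemize}
where $\phi_u$, $\Phi_u$ and their inverses are jointly continuous in the point and in $u$.

\begin{theorem}\label{thm:top}
There are an integer $D$, depending on $G$, and a proper algebraic subset of the space of $D$-jets without constant or linear terms, with the following property. If the $D$-jet of $h_0$ lies outside this subset, and $g_0$ is its Taylor polynomial of degree $D$, then
\[
g_\alpha(\mu)=g_0(\mu)+\ang{\alpha,\mu},\qquad\alpha\in\g,
\]
is topologically versal for $h_0$.
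\end{theorem}

By Section~\ref{sec:ex}, one cannot take $D=2$ even for $\SO(3)$.

The notion of versality in \cite{Mo14} is that of Damon's $\mathcal K_V$-equivalence \cite{Da87}. For $1\le k\le\infty$, call a smooth family $g_a$ \emph{$C^k$-versal} for $h_0$ if for every smooth deformation $h_u$ there are a smooth map $\varphi$ with $\varphi(0)=0$, and $C^k$ families of diffeomorphisms $\Phi_u$ of $\g$ and $\Psi_{\mu,u}$ of $\g\times\g$, such that $\Psi_{\mu,u}(V)=V$ and
\begin{equation}\label{eq:KV}
F_{g_{\varphi(u)}}(\Phi_u(\mu))=\Psi_{\mu,u}(F_{h_u}(\mu)).
\end{equation}
Here $\Phi_0$ and $\Psi_{0,0}$ fix the origin. It follows that $\Phi_u$ maps $\cR(h_u)$ onto $\cR(g_{\varphi(u)})$. Put $\varrho=1$ if $\g$ is simply laced, $\varrho=3$ if it has a factor of type $G_2$, and $\varrho=2$ otherwise.

\begin{theorem}\label{thm:diff}
Let $h_0=Q+O(3)$.
\begin{enumerate}
\item Let $Q$ lie outside a certain proper algebraic set. For each finite $k$ there is a $d$ such that the polynomials of degree at most $d$, regarded as a deformation of the Taylor polynomial of $h_0$, form a $C^k$-versal family for $h_0$.
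\item If $\ell+\varrho\le5$, the same holds for $k=\infty$. This includes all simple groups of rank at most $3$, as well as $\SU(5)$ and $\SO(8)$.
\item If $G=\SU(35)$, no such $h_0$ has a $C^\infty$-versal family.
\item If $\g$ is semisimple and $\g\not\simeq\so(3)$, no family $g_0+\ang{\alpha,\mu}$ is $C^1$-versal for $h_0$.
\end{enumerate}
\end{theorem}

Thus the differentiable versality of the linear terms, proved in \cite{Mo14}, characterizes $\so(3)$ among compact semisimple Lie algebras. I do not know the least rank at which $C^\infty$-versal families cease to exist, and the proofs do not give explicit values of $D$ and $d$.

\section{Number and stability of the relative equilibria}\label{sec:stab}

\begin{proposition}\label{prop:count}
Under the hypotheses of Theorem~\ref{thm:normal}, for small $u$ every small orbit contains at most $|W|\deg V_\CC$ points of $\cR(h_u)$, where $W$ is the Weyl group.
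\end{proposition}

\begin{proof}
By Theorem~\ref{thm:normal} it suffices to treat polynomials $P$ close to $P_0=Q+\sum\varphi_i(0,0)e_i=Q+O(3)$, in a fixed finite-dimensional space $E$. Consider the map
\[
V_\CC\times E_\CC\to\g_\CC\times\CC^\ell\times E_\CC,\qquad(\mu,\xi,P)\mapsto(\xi-\nabla P(\mu),\,\jj(\mu),\,P).
\]
For $P=P_0$, the initial forms of its first $n+\ell$ components are $\xi-A\mu$ and $\jj$. By admissibility they have no common zero on $V_\CC\setminus0$. So near $(0,0,P_0)$ the map is a branched covering of degree $\deg V_\CC\prod\deg p_i=|W|\deg V_\CC$, and no fibre has more points than this.
\end{proof}

For $\SU(2)$ and $\SU(3)$ the degrees are $3$ and $31$ \cite{Kn05}, so the bounds are $6$ and $186$. The first is attained by the rigid body.

The Hessian of $H_u$ on a reduced space at a relative equilibrium is congruent to the direct sum of $d_s^2H_u$ and the Hessian of $h_u$ on the orbit. Suppose that $d_s^2H_0$ is positive definite. A relative equilibrium of nullity zero is then Lyapunov stable on its reduced space if its index is zero, by Dirichlet's criterion. It is linearly unstable if its index is odd, because the linearization then has negative determinant. Theorems~\ref{thm:normal} and~\ref{thm:top} preserve types, so both conclusions can be read from the models, with no analyticity assumption. The equivalences are not symplectic, and do not decide stability when the index is even and positive.

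\section{Example: rotors and a cubic term}\label{sec:ex}

Let $G=\SO(3)$, $\mu=(x,y,z)$, $r=\|\mu\|$, and $Q=\frac12(a_1x^2+a_2y^2+a_3z^2)$ with $a_1>a_2>a_3$.

For $Q+\ang{\alpha,\mu}$, the number of relative equilibria on the sphere of radius $r$ is a non-decreasing function of $r$. Indeed, they solve $(\lambda-a_i)\mu_i=\alpha_i$ for some $\lambda$. Those with $\mu_i=0$ whenever $\alpha_i=0$ correspond to solutions of $r^2=\sum_{\alpha_i\neq0}\alpha_i^2/(\lambda-a_i)^2$. The right side is convex between its poles and monotone outside them. The others occur in pairs with $\lambda=a_i$ and $\alpha_i=0$, and exist for all $r$ beyond a threshold.

Now fix $\varepsilon\ne0$ and consider
\[
h=Q+\varepsilon(r^2-r_1^2)\,x+\beta y+\gamma z .
\]
Take $\beta=0$ and $\gamma>0$ small, and put $r_*=\gamma/(a_1-a_3)$ and $r_1=r_*+\delta$ with $\delta>0$ small. The multiplier $\lambda=a_2$ requires $z=\gamma/(a_2-a_3)>r_*$. So for $r$ near $r_*$ all relative equilibria lie in the plane $y=0$ and are non-degenerate in the $y$ direction. By the classical astroid criterion for a quadratic function on a circle, there are four if
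\[
|\varepsilon(r^2-r_1^2)|^{2/3}+\gamma^{2/3}<((a_1-a_3)r)^{2/3},
\]
and two if the inequality is reversed. In both cases they are non-degenerate. The inequality holds at $r=r_1$. It is reversed at $r=r_*+2\delta$, because $\delta^{2/3}\gg\delta$.

The number therefore falls from four to two as $r$ increases. This persists on an open set of parameters, which accumulates at $r_1=\beta=\gamma=0$. Hence $Q+\ang{\alpha,\mu}$ is not topologically versal for $Q+\varepsilon r^2x$. Letting $\varepsilon$ be a parameter, it is not topologically versal for $Q$ either.

The loss of a pair of relative equilibria does not appear in the list of bifurcations in \cite[Theorem 3.3(2)]{Mo14}. That list therefore needs amending when cubic terms are present. The main theorem of that paper is not affected.

\section{Singularity theory and the proofs}\label{sec:sing}

Write $\cE_x$ for the ring of smooth germs in the variables $x$, and $\m_x$ for its maximal ideal. We use Malgrange's preparation theorem in this form: if $f$ is a smooth map germ and $e_1,\dots,e_m$ span $\cE_x/(I+\ang f)$ over $\RR$, then every germ is congruent modulo the ideal $I$ to some $\sum (k_i\circ f)e_i$ with $k_i$ smooth.

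\begin{lemma}\label{lem:div}
Let $I\subset\cE_{x,u}$ be an ideal whose restriction to $u=0$ contains $\m_x^{d+1}$. Every germ $f(x,u)$ is congruent modulo $I$ to a polynomial in $x$ of degree at most $d$, with coefficients smooth in $u$, which for $u=0$ is the Taylor polynomial of $f(\cdot,0)$.
\end{lemma}

\begin{proof}
Subtract from $f$ that Taylor polynomial, and an element of $I$ extending the remainder. What is left has the form $\sum u_if_i$. Apply the preparation theorem to each $f_i$.
\end{proof}

We also use three facts about stratifications \cite{Ve76,GWPL}.
\begin{itemize}
\item[(S1)] Given finitely many semialgebraic subsets of a real vector space, the complexification has an algebraic stratification, invariant under conjugation and satisfying Verdier's condition (w), such that the given sets are unions of real strata. (Stratify compatibly with the zero sets of the defining polynomials, and take components of the real parts.) The real strata satisfy (w) and Whitney's conditions. By condition (a), failure of transversality to the strata is a closed condition, and so over $\CC$ an algebraic one.
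\item[(S2)] Condition (w) is preserved by transverse smooth pull-back. If a smooth map is submersive on every stratum of a (w)-regular stratification, smooth vector fields on its target have rugose lifts. Rugose fields are continuous and tangent to the strata, can be patched by partitions of unity, and have continuous stratum-preserving local flows.
\item[(S3)] (Thom's second isotopy lemma, for germs.) If $f$ is a Thom map between Whitney stratified manifolds, and $\varpi$ is a smooth map on its target that is submersive on every stratum, then $f$ is locally trivial over the target of $\varpi$ by stratum-preserving homeomorphisms.
\end{itemize}

\subsection{The normal form}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The function
\[
\mathcal H(\mu,u,\tau,k)=\tau^{-2}h_{\tau^3u}(\tau\mu)+\sum k_ie_i(\mu)
\]
extends smoothly to $\tau=0$, where it equals $Q+\sum k_ie_i$. The quotient of $\cE_{\mu,u,\tau,k}$ by $J(\mathcal H)+\ang{\jj,u,\tau,k}$ is $\mathcal Q$. The preparation theorem therefore gives smooth germs $w_i$ and $\kappa_i$ with
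\[
\partial_\tau\mathcal H=\sum w_i(\mu,u,\tau,k)X_i\mathcal H+\sum\kappa_i(\jj(\mu),u,\tau,k)\,e_i .
\]
The vector field $\partial_\tau-\sum w_iX_i-\sum\kappa_i\partial_{k_i}$ annihilates $\mathcal H$, $\jj$ and $u$. It projects to a vector field in the variables $(c,u,\tau,k)$. Fix a small $\tau>0$ and follow the trajectory through $(\mu,u,\tau,0)$ back to $\tau=0$. It ends at a point $(\tilde\Phi_u(\mu),u,0,\tilde k(\jj(\mu),u))$, where $\tilde\Phi_u$ is an orbit-preserving diffeomorphism. Thus
\[
\tau^{-2}h_{\tau^3u}(\tau\mu)=Q(\tilde\Phi_u(\mu))+\sum\tilde k_i(\jj(\mu),u)\,e_i(\tilde\Phi_u(\mu)).
\]
Since $Q$, the $e_i$ and the $p_i$ are homogeneous, undoing the scaling gives (\ref{eq:normal}), with $\varphi_i(0,0)=\tau^{2-\deg e_i}\tilde k_i(0,0)$.

The linear part of $\Phi_0$ is $\mathrm{Ad}_g$ for some $g\in G$. Hence
\[
Q\circ\mathrm{Ad}_g^{-1}\equiv Q+\sum\varphi_i(0,0)e_i\pmod{\ang\jj+\m_\mu^3}.
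\]
This gives $\varphi_i(0,0)=0$ for $\deg e_i\le1$. In the space of quadratic forms modulo $\ang\jj$, the quadratic $e_i$ span a complement to the tangent space of the compact orbit $G\cdot Q$. So $Q$ is an isolated point of the intersection of this orbit with the affine slice they define. The quadratic coefficients tend to zero with $\tau$, and therefore vanish when $\tau$ is small.
\end{proof}

\subsection{Topological versality}

We prove Theorem~\ref{thm:top} in five steps. Normalize $h_u(0)=0$. Call two families with the same parameters \emph{equivalent} if they are related by maps $\phi_u$ and $\Phi_u$ as in the definition of topological versality.

\paragraph{Step 1: paths in a space of polynomials.}
If $h-h'\in J(h)^3$, then $J(h')=J(h)$ by Nakayama's lemma. So $h$ and $h'$ have the same relative equilibria and the same $2$-jets there, and are equivalent.

Choose $\nu$ such that
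\begin{equation}\label{eq:nu}
\m_\mu^\nu\subset J(Q)^3+\ang\jj
\end{equation}
for some admissible $Q$. This is a Zariski open condition on $Q$. By Nakayama's lemma it remains true when $Q$ is replaced by $h_0=Q+O(3)$. Let $E$ be the space of polynomials on $\g$ of degree at most $\nu$ without constant term. For a germ $K(c,u)$ with values in $E$, put
\[
P_K(\mu,u)=K(\jj(\mu),u)(\mu).
\]
Let $h$ be a deformation of an $h_0$ satisfying (\ref{eq:nu}). We record three consequences.
\begin{itemize}
\item[(i)] Every $f\in\ang\mu$ is congruent modulo $J(h)^3$ to some $P_K$. To see this, write $f=\sum\mu_if_i$ and apply the preparation theorem to each $f_i$.
\item[(ii)] If $f\in\m_\mu^{\nu(d+1)+1}$, then $f\equiv P_K$ modulo $J(h_0)^3$ for some $K(c)$ with zero $d$-jet. Indeed $f\in J(h_0)^3+\ang\jj^{d+1}\m_\mu$, and (i) applies.
\item[(iii)] If $h_0\equiv P_{K_0}$ modulo $J(h_0)^3$, then $h\equiv P_K$ modulo $J(h)^3$ for some $K$ with $K(c,0)=K_0(c)$. This follows from (i) as in Lemma~\ref{lem:div}. The linear part of the polynomial $K(0,u)$ is then $\nabla h_u(0)$.
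\end{itemize}

\paragraph{Step 2: lifting homotopies.}
Put $T=\RR^\ell\times E$ and consider the proper semialgebraic map
\[
\pi:\{(\mu,P)\mid \mu\in\cR(P)\}\to T,\qquad(\mu,P)\mapsto(\jj(\mu),P).
\]
By Hardt's theorem \cite{Ha80}, $T$ has a finite semialgebraic partition such that $\pi$ is trivial over each piece, compatibly with types. Stratify $T$ by (S1), compatibly with this partition and with $\{c=0\}$.

Let $P_0\in E$ have no linear part and an admissible quadratic part. By Proposition~\ref{prop:count}, $\pi$ has finite fibres near $(0,P_0)$. There it is a finite covering over each stratum, with the type constant on each sheet.

Let $f_t$, $0\le t\le1$, be a homotopy of maps into this neighbourhood such that each path $t\mapsto f_t(z)$ stays in one stratum. Lifting paths gives a type-preserving bijection between the pull-backs of $\pi$ by $f_0$ and $f_1$. We claim that it is a homeomorphism. The lifts of $f_t(z)$ are finitely many disjoint paths, so they have disjoint tubes of any small radius. By properness, for $z'$ near $z$ the fibre over $f_t(z')$ lies in these tubes for all $t$. By connectedness each lift of $f_t(z')$ stays in one tube. This proves continuity, and the inverse is treated in the same way.

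The relative equilibria of $P_K$ form the pull-back of $\pi$ by $(c,u)\mapsto(c,K(c,u))$. So $P_K$ and $P_{K'}$ are equivalent whenever this map can be joined, along strata, to $(c,u)\mapsto(\phi_u(c),K'(\phi_u(c),u))$, where $\phi_u$ is a continuous family of homeomorphisms fixing $0$.

\paragraph{Step 3: replacing $K$ by a polynomial map.}
Consider $1$-jets $z=(c,P,\Lambda)$ of maps $\RR^\ell\to E$. Let $B$ be the complex algebraic set where either $c=0$, or the graph of $\Lambda$ is not transverse to the stratum through $(c,P)$. Let $q=(q_1,q_2,\dots)$ be real generators of its ideal.

For real $z$, let $\delta(z)$ be the minimum of $1$ and the numbers $|\lambda'+\Lambda^T\lambda''|$, where $(\lambda',\lambda'')$ runs over the unit normals to the stratum. This function is semialgebraic, positive off $B$, and lower semicontinuous by condition (a). Thus $\inf\{\delta(z)\mid |z|\le1/s,\ |q(z)|\ge s\}$ is a positive semialgebraic function of $s$, and is at least $s^L$ for some integer $L\geq1$ and all small $s$. Put $N=L+3$.

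For complex $c\ne0$ the map $\Lambda\mapsto\Lambda c$ is onto. By Sard's theorem, a generic real linear map $K_0$ therefore has $j^1K_0(c)\notin B$ for all complex $c\ne0$. So the ideal $\ang{q\circ j^1K_0}\subset\cE_c$ has finite codimension, say $b$. For a general germ $K_0$, the condition
\begin{equation}\label{eq:col}
\dim\cE_c/(\ang{q\circ j^1K_0}+\m_c^{b+1})\le b
\end{equation}
is Zariski open in the $(b+1)$-jet. By Nakayama's lemma it implies $\m_c^b\subset\ang{q\circ j^1K_0}$. Put $d=bN$, and let $\cA$ be the space of polynomial maps $\RR^\ell\to E$ of degree at most $d$.

Let $K$ be a deformation of a germ $K_0$ satisfying (\ref{eq:col}), with $K_0(0)=P_0$ as in Step 2. Put $f=q\circ j^1K$, the jet being taken in $c$, and $I=\ang f\subset\ang c$. Lemma~\ref{lem:div} gives
\[
K(c,u)=\kappa_u(c)+R(c,u),
\]
where $\kappa_u\in\cA$ is smooth in $u$, $\kappa_0$ is the $d$-jet of $K_0$, and $R$ has components in $I^N$. In particular $\kappa_u(0)=K(0,u)$. We show that $P_K$ and $P_{\kappa_u}$ are equivalent.

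Put $K^t=K-tR$. Since $j^1R=O(|f|^{N-1})$, we have $|q\circ j^1K^t|\ge|f|/2$ near the origin, for $0\le t\le1$. So on $\{f\ne0\}$ the strata of $T$ pull back under $(c,u,t)\mapsto(c,K^t(c,u))$ to a (w)-regular stratification, and $(u,t)$ is submersive on each stratum. At each point there is a vector $\partial_t+X$ tangent to the stratum, with $X\in\RR^\ell$ and
\[
|X|\le|R|/\delta\le C|f|^{N-L}<|f| .
\]
Complete $(u,t)$ to local coordinates on that stratum and apply (S2). This extends the vector to a local rugose field of the same form. Patching gives a rugose field $\partial_t+X$ on $\{f\neq0\}$ with $|X|<|f|$.

Along its trajectories $|df/dt|\le C|f|$. Hence they do not reach $\{f=0\}$ and move $c$ by $O(|f|)$. The flow therefore exists for $0\le t\le1$ near the origin, and extends continuously by the identity on $\{f=0\}$, where $K^t$ does not depend on $t$. Step 2 gives the equivalence.

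\paragraph{Step 4: stratifying the polynomial family.}
For $\kappa\in\cA$ let $\alpha(\kappa)\in\g$ be the linear part of $\kappa(0)$, and put $\cA_0=\ker\alpha$. Let $\Sigma=\{(c,\kappa)\mid j^1\kappa(c)\in B\}$. The points of $\Sigma$ that are not isolated in their complex fibre over $\cA$ form an algebraic set. Let $\Omega$ be its complement in $\RR^\ell\times\cA$. It contains $(0,\kappa)$ whenever $\kappa$ satisfies (\ref{eq:col}), and the projection $\mathrm{pr}:\Omega\to\cA$ has finite fibres on $\Sigma$.

Pull back the strata of $T$ by the submersion $(c,\kappa)\mapsto(c,\kappa(c))$. Off $\Sigma$, the resulting strata are submersive over $\cA$. We refine them so that $\mathrm{pr}$ is a Thom map and $\cA_0$ is a union of strata, by descending induction on the dimension of the strata of $\cA$.

Over a stratum $U\subset\cA$, the strata off $\Sigma$ will be the intersections of the old ones with $\mathrm{pr}^{-1}(U)$. Suppose that a closed semialgebraic subset of $\cA$ of dimension $i$ remains to be stratified. Remove a closed semialgebraic subset of smaller dimension, so that each component $U$ of the rest has the following properties.
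\begin{itemize}
\item It is a manifold, contained in or disjoint from $\cA_0$, over which the earlier strata of $\cA$ are Whitney regular.
\item The set $\Sigma\cap\mathrm{pr}^{-1}(U)$ is a manifold mapping to $U$ by a local diffeomorphism, and each of its components lies in one old stratum.
\item All other strata constructed so far in $\Omega$, including those over $U$, are Whitney regular over these components.
\end{itemize}
This is possible because the part of $\Sigma$ in question has dimension at most $i$, so the sets where the conditions fail, and their images, have dimension less than $i$. The components just described are the new strata in $\Sigma$.

Off $\Sigma$, Whitney regularity and Thom's condition follow from transversality. Along $\Sigma$ Thom's condition is vacuous, because $\mathrm{pr}$ is immersive on those strata. This completes the construction.

Call $\kappa\in\cA_0$ \emph{good} if it satisfies (\ref{eq:col}), the quadratic part of $\kappa(0)$ is admissible, and its stratum is open in $\cA_0$. The good elements form a dense semialgebraic subset of $\cA_0$.

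\paragraph{Step 5: conclusion.}
Put $D=\nu(d+1)$. Let $K$ and $w_{ijk}$ range over polynomials of degree at most $D$, with $K(0)$ having no linear part. Consider the polynomial map sending $(K,w)$ to the $D$-jet of
\[
P_K+\sum w_{ijk}\,(X_iP_K)(X_jP_K)(X_kP_K).
\]
By (i) and the first remark of Step 1, its image contains every jet $Q+O(3)$ satisfying (\ref{eq:nu}). The image of the pairs for which $K$ has a good $d$-jet is therefore dense and semialgebraic. So it contains the complement of a proper algebraic set, which we enlarge so that (\ref{eq:nu}) holds outside it. This is the algebraic set in the theorem.

Let the $D$-jet of $h_0$ come from such a pair $(K,w)$, and let $\kappa_0$ be the $d$-jet of $K$. Then $J(P_K)\subset J(h_0)+\m_\mu^{D+1}$, and hence $h_0-P_K\in J(h_0)^3+\m_\mu^{D+1}$. By (ii), $h_0\equiv P_{K_0}$ modulo $J(h_0)^3$ for some $K_0$ with $d$-jet $\kappa_0$. By (iii) and Step 3, every deformation $h_u$ is equivalent to $P_{\kappa_u}$, for a smooth family $\kappa_u$ through $\kappa_0$ with $\alpha(\kappa_u)=\nabla h_u(0)$.

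The same applies to $g_0$, with the same $\kappa_0$. Thus the family $g_\alpha$ is equivalent to $P_{\sigma(\alpha)}$, where $\sigma:\g\to\cA$ is a smooth local section of the map $\alpha$ with $\sigma(0)=\kappa_0$. Define
\[
\varpi:\cA\to\cA_0,\qquad\varpi(\kappa)=\kappa-\sigma(\alpha(\kappa)).
\]
Its zero fibre is the image of $\sigma$. On $\cA_0$ it is a translation, so by condition (a) it is submersive on all strata near $\kappa_0$. By (S3), $\mathrm{pr}$ is trivial over $\cA_0$ near $(0,\kappa_0)$. Contracting $\cA_0$ to $0$ in this trivialization gives a retraction $\vartheta$ of $\cA$ onto the image of $\sigma$, together with a homotopy along strata of the kind required in Step 2. Hence $P_{\kappa_u}$ is equivalent to $P_{\vartheta(\kappa_u)}$. So $h_u$ is equivalent to $g_{\varphi(u)}$, with $\varphi(u)=\alpha(\vartheta(\kappa_u))$. \qed

\subsection{Differentiable versality}

Write $y=(\mu,\xi)$. Let $\theta$ be the module of polynomial vector fields on $\g\times\g$ preserving the ideal of $V$, with homogeneous generators $v_i=(v_i',v_i'')$. For symmetric $A$, let $M(y,A)$ be the matrix with columns $v_i''(y)-Av_i'(y)$. It has rank $n$ precisely when $\theta(y)$ is transverse to the graph of $A$.

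\begin{proof}[Proof of Theorem~\ref{thm:diff}(1)]
Off $V$, the space $\theta(y)$ is everything. The set $V$ is a finite union of orbit type manifolds. Their tangent spaces are $\g\cdot y+\mathfrak z\times\mathfrak z$, where $\mathfrak z$ is the centre of $\g_\mu\cap\g_\xi$ \cite{PR00}. We claim that $\theta(y)$ contains these spaces. The infinitesimal action belongs to $\theta$. So do the fields $(\nabla p_i(\mu+s\xi),0)$ and $(0,\nabla p_i(\mu+s\xi))$, since they are tangent to $\mathfrak t\times\mathfrak t$ for every Cartan subalgebra $\mathfrak t$. For generic $s$ the centralizer of $\mu+s\xi$ is $\g_\mu\cap\g_\xi$, and the gradients of the invariants at a point span the centre of its centralizer. This proves the claim.

Refine this partition by (S1). Let $Z$ be the real algebraic set of pairs $(y,A)$ with $\mu=0$ or $\operatorname{rank}M<n$. Its ideal has generators $q=(q_i)$ that are homogeneous in $y$. At a complex zero of $q$, either $\mu=0$ or the graph of $A$ is not transverse to the complex stratum through $y$. For $\mu\neq0$ the map $A\mapsto A\mu$ is onto. So by Sard's theorem, for generic $A$ the forms $q_i(\mu,A\mu,A)$ have no common complex zero except $0$.

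Given $h_u$, put $f=q(F_h,\nabla^2h)$ and $I=\ang f\subset\ang\mu$. By Nakayama's lemma, the restriction of $I$ to $u=0$ contains a power of $\m_\mu$. For any $N$, Lemma~\ref{lem:div} then gives $h=P+R$, where $R\in I^N$ and $P$ is polynomial in $\mu$, of a degree depending only on $h_0$ and $N$. The coefficients of $P$ define $\varphi$.

Put $h^t=h-tR$. If $N\ge4$, then $q(F_{h^t},\nabla^2h^t)=(1+S)f$ for a matrix $S$ with entries in $I$. We wish to solve
\begin{equation}\label{eq:hom}
M(F_{h^t},\nabla^2h^t)\,w=-\nabla R .
\end{equation}
By the {\L}ojasiewicz inequality, $\Delta=\det(MM^T)$ satisfies $\Delta\ge C^{-1}|f|^L$ for some $L$ independent of $N$ and of the deformation. On $\{f\neq0\}$ take $w=-\Delta^{-1}M^T\mathrm{adj}(MM^T)\nabla R$. Its derivatives of order at most $k$ are $O(|f|^{N-(k+1)(L+1)})$. Choose $N\geq(k+1)(L+1)+4$. Then $w$ extends by zero to a $C^k$ solution, which vanishes on $\mu=0$.

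Now consider the system
\[
\dot\mu=\sum w_i(\mu,u,t)\,v_i'(F_{h^t}(\mu)),\qquad\dot y=\sum w_i(\mu,u,t)\,v_i(y).
\]
Its flow exists near the origin for $0\le t\le1$. It preserves the condition $y\in V$ and, by (\ref{eq:hom}), the condition $y=F_{h^t}(\mu)$. The time-one map gives $\Phi$ and $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(2)]
Popov \cite{Po08} proved that the singular locus of $V_\CC$ has codimension at least $5-\varrho$ in $V_\CC$. Under our hypothesis its dimension is at most $n$. By Lemma~\ref{lem:adm} and Sard's theorem, the graph of a generic $A$ meets $V_\CC\setminus0$ only at smooth points, and does so transversally. At these points $\theta(y)$ spans $T_yV_\CC$. So $M(\mu,A\mu,A)$ has rank $n$ for all complex $\mu\ne0$.

Repeat the previous proof, taking for $q$ the products of the coordinates of $\mu$ with the $n\times n$ minors of $M$. The components of $\nabla R$ lie in the ideal generated by $q(F_{h^t},\nabla^2h^t)$. Cramer's rule then gives a smooth solution of (\ref{eq:hom}) vanishing on $\mu=0$.
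\end{proof}

Part (3) comes from moduli in the singularities of the complex commuting variety.

\begin{lemma}\label{lem:mod}
For $\g=\mathfrak{su}(35)$, the variety $V_\CC$ contains a closed cone of dimension $n+1$ on which $\dim\theta(y)\le n-1$.
\end{lemma}

\begin{proof}
We work with the commuting variety $C$ of $\mathfrak{gl}_N(\CC)$, $N=35$, which is $V_\CC\times\CC^2$. Let $\cB\subset C$ consist of the block diagonal pairs having five $2\times2$ blocks and $N-10$ blocks of size one. Consider its open subset where the $i$th large block is $(\mu_i,\,a_i\mu_i+b_i)$ with $\mu_i$ non-scalar and the $a_i$ distinct, and where the joint eigenvalues of the small blocks differ from each other and from those of the large blocks. There $\cB$ is smooth. If $f_i(x)=x^2+c_ix+d_i$ is the characteristic polynomial of $\mu_i$, then the $a_i,b_i,c_i,d_i$ are part of a coordinate system.

Put $x_{ij}=(b_j-b_i)/(a_i-a_j)$ and $\cB_{ij}=\{f_i(x_{ij})=f_j(x_{ij})=0\}$. The intertwiners from block $i$ to block $j$ form a space of dimension one on $\cB_{ij}$, and of dimension zero elsewhere. So the centralizer of $y\in\cB$ has dimension
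\[
z(y)=N+2\,\#\{i<j\mid y\in\cB_{ij}\}.
\]
At every point of $C$, the kernel of the differential of the commutator has dimension $N^2+z(y)$ and contains the Zariski tangent space $T_yC$. On our subset of $\cB$ the two are equal. Indeed the kernel splits into blocks, the diagonal blocks are tangent to $\cB$, and a vector in a single off-diagonal block gives a line in $C$.

Let $\cB_*$ be the subset where all five large blocks have one and the same joint eigenvalue, and let $Z$ be the set of its conjugates. The conjugacy classes depend on $2+5+2(N-10)$ parameters, and $z=N+20$. So $\dim Z=N^2+N-33$.

Let $y\in\cB_*$, and let $v$ be a polynomial vector field tangent to $C$. Its flow preserves $\dim T_yC$. By the preceding description and semicontinuity, $z$ is constant along the trajectory of $y$ for small times. So every block scalar matrix $\tau$ extends to a curve in the centralizers. Differentiating gives $[\tau,v(y)]\in\mathfrak{gl}_N\cdot y$. Hence the off-diagonal blocks of $v(y)$ lie in $\mathfrak{gl}_N\cdot y$. Modulo this space, we may replace $v$ by its average over the compact torus of block scalar matrices.

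The flow of the averaged field preserves $\cB$, and the function $z$ on it. So it preserves each $\cB_{ij}$, and each irreducible component of $\cB_{ij}\cap\cB_{ik}$. Since
\[
f_i(x_{ij})-f_i(x_{ik})=(x_{ij}-x_{ik})(x_{ij}+x_{ik}+c_i),
\]
there are two components, both smooth. Call the first $\cB_{ijk}$. The intersection of all these components is $\cB_*$, which is therefore preserved too.

At a point of $\cB_*$, let $x_0$ be the common eigenvalue of the $\mu_i$. The space $\bigcap T\cB_{ij}$ is given by $x_0\dot c_i+\dot d_i=0$, so the quantities $\beta_i=x_0\dot a_i+\dot b_i$ are unconstrained on it. In this space $T\cB_{ijk}$ cuts out the hyperplane on which the three points $(a_i,\beta_i)$, $(a_j,\beta_j)$, $(a_k,\beta_k)$ are collinear. Fix four indices, and interpolate $\beta_i$ by a cubic $s_3a_i^3+s_2a_i^2+\cdots$. The four corresponding hyperplanes are $s_2+s_3(a_i+a_j+a_k)=0$. They lie in a pencil, and their cross-ratio is that of the four numbers $a_i$.

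The flow thus preserves the two independent cross-ratios of $a_1,\dots,a_5$. So the vector fields tangent to $C$ span a space of dimension at most $\dim Z-2$ at each point of $Z$, and hence of its closure. Removing the factor $\CC^2$ leaves a cone of dimension $N^2+N-35=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(3)]
Replace $h_0$ by its Taylor series in the $n$ equations $\xi=\nabla h_0(\mu)$. On the cone of Lemma~\ref{lem:mod} they define a formal germ of dimension at least one. This germ contains a formal curve with $\mu(t)\ne0$ and $\mu(0)=0$. Along it $M$ has rank less than $n$, so its columns are orthogonal to some non-zero $w(t)\in\g_\CC[[t]]$. Choose a real linear form $\sigma$ with $\sigma(\mu(t))\neq0$ and $\sigma(w(t))\ne0$.

Suppose that there is a $C^\infty$-versal family with $p$ parameters. Apply this to $h_u=h_0+\sum_{i=1}^{p+1}u_i\sigma^i$, and differentiate (\ref{eq:KV}) in a non-zero direction in $\ker d\varphi(0)$. We obtain a non-constant polynomial $f$ and a smooth family $v_\mu$ of vector fields tangent to $V$ such that
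\[
\nabla(f\circ\sigma)=v_\mu''(F_{h_0})-\nabla^2h_0\;v_\mu'(F_{h_0}).
\]
Since $V$ is a cone, the Taylor series of $v_\mu$ is a formal combination of the $v_i$. Substituting $\mu(t)$ and pairing with $w(t)$ gives $f'(\sigma(\mu(t)))\,\sigma(w(t))=0$. This is impossible, because $\sigma(\mu(t))$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(4)]
Let $\Pi_1,\dots,\Pi_r$ be the projections onto the simple ideals. Suppose that $g_0+\ang{\alpha,\mu}$ is $C^1$-versal, and apply this to $h_u=h_0+\frac12\ang{u\mu,\mu}$, with $u$ a symmetric matrix.

The origin is the only point of $V$ where the tangent vectors to curves in $V$ span $\g\times\g$, since elsewhere the commutator has non-zero differential. So every $\Psi_{\mu,u}$ fixes the origin, and (\ref{eq:KV}) gives $\Phi_u(0)=0$ and $\varphi(u)=0$. Differentiating (\ref{eq:KV}) at $\mu=0$ shows that the graphs of all the $A+u$ lie in one orbit of the identity component $\Gamma$ of the group of linear automorphisms of $V$.

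The Lie algebra of $\Gamma$ contains $\mathfrak{sl}_2\otimes1$, where $\g\times\g=\RR^2\otimes\g$. It therefore has the form $(1\otimes E_0)\oplus(\mathfrak{sl}_2\otimes E_1)$, with $E_0,E_1\subset\operatorname{End}\g$. If $B\in E_1$, then $[\mu,B\mu]=0$ for all $\mu$. So $B$ preserves every Cartan subalgebra. It also preserves every root hyperplane, since this is an intersection of two Cartan subalgebras. Hence $B$ is scalar on each Cartan subalgebra of each simple ideal, and so on the ideal. Thus $E_1$ is spanned by the $\Pi_i$. If $B\in E_0$, then $[B,\Pi_i]$ lies in $E_1$ and has zero diagonal blocks, so it vanishes.

Consider the polynomial $\chi_A(\lambda)=\det(A-\sum\lambda_i\Pi_i)$, whose leading coefficient is $\pm1$. By the above, $\Gamma$ changes it only by a fractional linear substitution in each $\lambda_i$ and a normalizing factor. So the $\chi_{A+u}$ lie in a set of dimension at most $3r$.

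On the other hand, $A\mapsto\chi_A$ is a polynomial map, so every open set has an image of the same dimension. Diagonal matrices give an $n$-dimensional family of products of polynomials in one variable. If $r\ge2$, a matrix coupling two ideals gives a factor $\lambda_1\lambda_2-1$. The irreducible closure of the image then has dimension greater than $n$. Since $n\ge3r$, we conclude that $r=1$ and $n=3$.
\end{proof}

\end{document}
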